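\documentclass[fleqn,a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[USenglish]{babel}

\newtheorem{atheorem}{Theorem}
\newtheorem{aproposition}{Proposition}
\newtheorem{acorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{adefinition}{Definition}
\newtheorem{aexample}{Example}

\begin{document}

\title{\textbf{A Short Proof of the Horizon-$k$ Stability\\ of Top Trading Cycles}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit a theorem of Atay, Mauleon and Vannetelbosch on priority-based matching: the Top Trading Cycles (TTC) matching is by itself a horizon-$k$ vNM stable set whenever $k\geq 3\gamma-1$, where $\gamma$ is the largest number of agents in a TTC cycle. We give a short proof that goes twice around each cycle. The same proof lowers the required horizon to $\gamma+2$ if $\gamma\geq2$, and to $1$ if $\gamma=1$. These bounds are best possible.
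\end{abstract}

\section{Introduction}\label{S1}

When objects are allocated by priority, an agent may claim an object she does not want, because she foresees that the reactions of the others will bring her a better one. Which matchings are stable then depends on how many reactions she can foresee.

The Top Trading Cycles (TTC) mechanism is a case in point.\footnote{The algorithm appears in Shapley and Scarf (1974), who attribute it to David Gale. Abdulkadiro\u{g}lu and S\"onmez (2003) adapt it to priorities.} Myopic agents may block its outcome. Yet Atay, Mauleon and Vannetelbosch (2022, Theorem 1) show that the TTC matching alone forms a horizon-$k$ vNM stable set for every $k\geq3\gamma-1$, where $k$ is the number of moves that agents foresee and $\gamma$ is the largest number of agents in a TTC cycle.\footnote{Our references and comparisons are to the arXiv version. Of the journal version (Atay, Mauleon and Vannetelbosch, 2025a) we have consulted only the abstract, which announces the same threshold of three times the size of the largest cycle.} Their proof treats the cycles one after another, each in three phases. The agents of the cycle claim the objects for which they have priority, then all but one of them release these objects, and finally they take their TTC objects. In their Section 6.1, they obtain the bound $2\gamma+1$ by having the agents release the objects in the order in which they claimed them.

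We show that the argument becomes much simpler if agents move in the order of the cycle itself, against the direction of its arrows. This order does two jobs. First, an agent who already holds her TTC object is unwilling to move, so the earlier construction has to find a willing agent anew at each stage of its first phase. In our order each agent is willing when her turn comes, because the previous agent is holding her TTC object. Second, the release phase shrinks to one move, because each agent who takes her TTC object vacates that of the next agent. What remains is a single list of moves, fixed in advance, that goes twice around the cycle. The bound $\gamma+2$ can be read off this list, and an example shows that it is exact for every $\gamma\geq2$.

We owe to Atay, Mauleon and Vannetelbosch (2022) the ideas of proceeding cycle by cycle, of using priority to remove the holder of an object, and of keeping the same order from one phase to the next. The first two are also in their paper on school choice (2025b), where coalitions move at once and a horizon of three is enough. Our second pass around a cycle is a vacancy chain, a notion familiar from Blum, Roth and Rothblum (1997). For limited farsightedness in housing markets, see Herings and van Ravenswaaij (2025). No result of these papers is used in our proofs.

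Sections \ref{S2}, \ref{S3} and \ref{S4} recall the model, the algorithm and the solution concept. Section \ref{S5} contains the theorem and its proof. Section \ref{S6} discusses the tightness of the bound and the case of full farsightedness.

\section{Priority-based matching problems}\label{S2}

A problem $\langle I,S,P,F\rangle$ has a finite set $I$ of agents and a finite set $S$ of objects. Each agent $i$ has a strict preference $P_i$ over $S\cup\{i\}$, where $i$ stands for being unassigned, and she finds $s$ acceptable if $s\,P_i\,i$. Each object $s$ has a strict priority order $F_s$ over $I$.

A matching $\mu$ gives each agent $i$ a match $\mu(i)\in S\cup\{i\}$, with no object given to two agents. We say that $i$ holds $s$ if $\mu(i)=s$, and that $s$ is vacant if nobody holds it.

\section{The Top Trading Cycles algorithm}\label{S3}

Initially all agents and objects are present. The following step is repeated until no agent is left.

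\begin{quote}
Every present agent $i$ points to her best option among the present objects and herself. Every present object points to the present agent with the highest priority for it. The arrows, written $\mapsto$, form at least one cycle, possibly a self-cycle $i\mapsto i$. The agents of each cycle are matched to what they point to, and the agents and objects of these cycles leave.
\end{quote}

The resulting matching is $\mu^T$, and we call $\mu^T(i)$ the TTC match of $i$. The largest number of agents in any of the cycles is $\gamma$.

\section{Horizon-$k$ vNM Stable Set}\label{S4}

The two definitions below restate those of Atay, Mauleon and Vannetelbosch (2022). A \emph{move} of agent $i$ changes the current matching in one of two ways.
\begin{itemize}
\item[(\textbf{i})] She \emph{drops} the object she holds and becomes unassigned.
\item[(\textbf{ii})] She \emph{takes} an object that is vacant or is held by an agent with lower priority for it. That agent, if any, becomes unassigned, and the former object of $i$, if any, becomes vacant.
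\end{itemize}

\begin{adefinition}\label{D1}
Let $k\geq1$. A sequence of distinct matchings $\mu_0,\ldots,\mu_L$, with $L\geq1$, is a horizon-$k$ improving path from $\mu_0$ to $\mu_L$ if, for each $l<L$, the matching $\mu_{l+1}$ results from $\mu_l$ by a move of an agent $i$ with $\mu_{\min\{l+k,L\}}(i)\,P_i\,\mu_l(i)$.
\end{adefinition}

\begin{adefinition}\label{D2}
A horizon-$k$ vNM stable set is a set $V$ of matchings with two properties.
\begin{itemize}
\item[(\textbf{i})] Internal stability (IS): no horizon-$k$ improving path starts and ends in $V$.
\item[(\textbf{ii})] External stability (ES): from each matching outside $V$, some horizon-$k$ improving path leads to a matching in $V$.
\end{itemize}
\end{adefinition}

\section{Main Result}\label{S5}

\begin{atheorem}\label{T1}
In every priority-based matching problem, $\{\mu^T\}$ is a horizon-$k$ vNM stable set for all $k\geq\gamma+2$, and for all $k\geq1$ if $\gamma=1$. In particular, it is one for all $k\geq3\gamma-1$.
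\end{atheorem}

\begin{proof}
The last claim follows from the others, as $\gamma+2\leq3\gamma-1$ for $\gamma\geq2$. Any singleton satisfies (IS). For (ES), fix $\mu\neq\mu^T$. It is enough to go by moves through matchings $\mu=\mu_0,\ldots,\mu_L=\mu^T$, not necessarily distinct, so that the agent $i$ who moves at $\mu_l$ always satisfies
\begin{equation}\label{E1}
\mu_t(i)\,P_i\,\mu_l(i)\quad\text{whenever }\min\{l+k,L\}\leq t\leq L.
\end{equation}
Indeed, if $\mu_a=\mu_b$ with $a<b$, delete $\mu_a,\ldots,\mu_{b-1}$ and the moves made at them. The endpoints are the same and no two remaining terms are further apart than before, so (\ref{E1}) still holds. A shortest such sequence is therefore a horizon-$k$ improving path.

Call a cycle \emph{settled} when all its agents have their TTC matches. We settle the cycles in the order in which they leave the algorithm, breaking ties arbitrarily. Let $C$ be the first unsettled cycle and $c$ its number of agents. Only agents of $C$ will move, and they will take only objects of $C$, so the earlier cycles stay settled. Hence, at every moment, the objects held by agents of $C$ and the agents holding objects of $C$ lie in no earlier cycle, and so were present when $C$ formed. The pointing rules then give two facts.
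\begin{itemize}
\item[(a)] An agent of $C$ who lacks her TTC match strictly prefers it to her current match.
\item[(b)] If $s\mapsto i$ in $C$, then $i$ either holds $s$ or can take it.
\end{itemize}

If $c=1$, the agent of $C$ obtains her TTC match in one move: she takes it, by (b), or she drops her object if $C$ is a self-cycle. She keeps this match to the end, so (a) gives (\ref{E1}) for every $k\geq1$.

If $c\geq2$, pick an agent $i_1$ of $C$ who lacks her TTC match, and label $C$ as
\[
i_1\mapsto s_c\mapsto i_c\mapsto\cdots\mapsto s_1\mapsto i_1 .
\]
Thus $s_j\mapsto i_j$ and $\mu^T(i_j)=s_{j-1}$, where $s_0=s_c$. Play the following $2c+1$ turns.
\begin{itemize}
\item[A.] For $j=1,\ldots,c$, agent $i_j$ takes $s_j$, unless she already holds it.
\item[B.] Agent $i_c$ drops $s_c$.
\item[C.] For $j=1,\ldots,c$, agent $i_j$ takes $s_{j-1}$.
\end{itemize}
The moves in A are possible by (b). After B, each object taken has been vacated by the preceding move. So all the moves are possible, and they settle the cycle.

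Every mover lacks her TTC match when she moves. In A, this is true of $i_1$ by choice, and of $i_j$ for $j\geq2$ because $i_{j-1}$ is holding $s_{j-1}$. After A, a mover $i_j$ holds $s_j\neq s_{j-1}$ or nothing. Finally, $i_j$ does not move before turn $j$, and at turn $j+c+1$ she obtains her TTC match for good. So it comes within $c+2\leq k$ moves of any move of hers, that move included, and (a) gives (\ref{E1}).

Once every cycle is settled, the matching is $\mu^T$.
\end{proof}

The next example illustrates the construction.

\begin{aexample}\label{Ex1}
Let $c\geq2$, $I=\{i_1,\ldots,i_{c+1}\}$ and $S=\{s_1,\ldots,s_c\}$. For $j=1,\ldots,c$, object $s_j$ ranks $i_j$ first and $i_{j+1}$ second, and it is the only object acceptable to $i_{j+1}$. The only object acceptable to $i_1$ is $s_c$. All other rankings are arbitrary. Let $\mu_0$ be the matching in which $i_{j+1}$ holds $s_j$ for every $j$ and $i_1$ is unassigned.
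\end{aexample}

Here $i_1,\ldots,i_c$ and all the objects form one cycle, labeled as in the proof, after which $i_{c+1}$ forms a self-cycle. So $\gamma=c$. For $c=3$, the proof yields the following path, where a dash means that the agent is unassigned.
\begin{center}
\begin{tabular}{c|c|ccc|c|ccc}
 & & \multicolumn{3}{c|}{A} & B & \multicolumn{3}{c}{C}\\
 & $\mu_0$ & $\mu_1$ & $\mu_2$ & $\mu_3$ & $\mu_4$ & $\mu_5$ & $\mu_6$ & $\mu_7=\mu^T$\\
\hline
$i_1$ & -- & $s_1$ & $s_1$ & $s_1$ & $s_1$ & $s_3$ & $s_3$ & $s_3$\\
$i_2$ & $s_1$ & -- & $s_2$ & $s_2$ & $s_2$ & $s_2$ & $s_1$ & $s_1$\\
$i_3$ & $s_2$ & $s_2$ & -- & $s_3$ & -- & -- & -- & $s_2$\\
$i_4$ & $s_3$ & $s_3$ & $s_3$ & -- & -- & -- & -- & --
\end{tabular}
\end{center}
Agents $i_1$, $i_2$ and $i_3$ first move at $\mu_0$, $\mu_1$ and $\mu_2$, respectively. Each of them holds her TTC match $\gamma+2=5$ steps later.

\section{Discussion}\label{S6}

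\subsection{Tightness of the bound on $k$}

No bound that depends only on $\gamma$ improves on Theorem \ref{T1}. For $\gamma=1$ there is nothing to show, and Example \ref{Ex1} covers the other cases.

\begin{aproposition}\label{P1}
For every $c\geq2$ there is a problem with $\gamma=c$ in which $\{\mu^T\}$ is a horizon-$k$ vNM stable set only if $k\geq\gamma+2$.
\end{aproposition}

\begin{proof}
In Example \ref{Ex1} we have $\mu_0\neq\mu^T$, so (ES) requires a horizon-$k$ improving path that starts at $\mu_0$. On such a path, nobody moves while holding her first choice. The first mover is therefore $i_1$. As she prefers only $s_c$ to being unassigned, she must obtain $s_c$ within $k$ moves.

The initial match between $i_{j+1}$ and $s_j$ can end only when $i_j$ takes $s_j$, since $i_{j+1}$ will not move and only $i_j$ has higher priority. For $j\geq2$, agent $i_j$ cannot do so until her own initial match has ended. Hence at least $c$ moves are needed to separate $i_{c+1}$ from $s_c$, and the last of them gives $s_c$ to $i_c\neq i_1$. Nobody can take $s_c$ from $i_c$. So she must leave it by a further move, and $i_1$ must take it by yet another. Thus $k\geq c+2$.
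\end{proof}

\subsection{Farsighted stable set}

Fully farsighted agents compare their current match with their match at $\mu_L$. With this change in Definition \ref{D1}, Definition \ref{D2} describes a vNM farsighted stable set. Since (\ref{E1}) includes the case $t=L$, our path also serves these agents, and we recover Corollary 1 of Atay, Mauleon and Vannetelbosch (2022).

\begin{acorollary}
In every priority-based matching problem, $\{\mu^T\}$ is a vNM farsighted stable set.
\end{acorollary}

\subsection{Conclusion}

Two passes around each cycle, with one object dropped in between, lead from any matching to the TTC matching. Each agent waits only until her turn comes round again. This proves the theorem of Atay, Mauleon and Vannetelbosch, and for $\gamma\geq2$ it gives the exact worst-case horizon, $\gamma+2$.

\section*{References}

\begin{description}

\item Abdulkadiro\u{g}lu, A., and T. S\"onmez (2003), ``School choice: A mechanism design approach'', \textit{American Economic Review} 93, 729--747.

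\item Atay, A., A. Mauleon, and V. Vannetelbosch (2022), ``Limited farsightedness in priority-based matching'', arXiv:2212.07427.

\item Atay, A., A. Mauleon, and V. Vannetelbosch (2025a), ``Limited farsightedness in priority-based matching'', \textit{Journal of Public Economic Theory} 27, e70044.

\item Atay, A., A. Mauleon, and V. Vannetelbosch (2025b), ``School choice with farsighted students'', \textit{Games and Economic Behavior} 149, 148--163. Preprint arXiv:2212.07108.

\item Blum, Y., A.E. Roth, and U.G. Rothblum (1997), ``Vacancy chains and equilibration in senior-level labor markets'', \textit{Journal of Economic Theory} 76, 362--411.

\item Herings, P.J.J., and C. van Ravenswaaij (2025), ``Limited farsightedness in the housing matching model'', CentER Discussion Paper 2025-014, Tilburg University.

\item Shapley, L.S., and H. Scarf (1974), ``On cores and indivisibility'', \textit{Journal of Mathematical Economics} 1, 23--37.

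\end{description}

\end{document}
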